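\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\te}{\vartheta}
\newcommand{\ts}{\vartheta_s}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\FF}{\mathbf F}
\newcommand{\WW}{\mathbf W}
\newcommand{\XX}{\mathbf X}
\newcommand{\et}{\boldsymbol\eta}
\newcommand{\ps}{\boldsymbol\psi}
\newcommand{\sg}{\boldsymbol\sigma}
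\newcommand{\GC}{{\Gamma_{\rm C}}}
\newcommand{\GD}{{\Gamma_{\rm D}}}
\newcommand{\GN}{{\Gamma_{\rm N}}}
\newcommand{\HC}{{H_{\rm C}}}
\newcommand{\VC}{{V_{\rm C}}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Reg}{\mathcal R}
\newcommand{\rN}{{\rm N}}
\newcommand{\rT}{{\rm T}}
\newcommand{\DD}{|{\rm D}|}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sat}{sat}

\begin{document}
\title[Instantaneous nonlocal friction in adhesive contact]{Instantaneous nonlocal friction in thermoviscoelastic adhesive contact: existence up to a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonetti, Bonfanti and Rossi proved global existence for a quasistatic model of irreversible adhesive contact with friction and with bulk and surface temperatures. In their theorem the contact reaction enters the friction law through an operator that is compact in space and in time, and the surface heat flux is tied to the surface entropy.

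We weaken both requirements. The friction bound may depend on the current value of the reaction, provided the friction coefficient times a Lipschitz-type constant of the operator is less than $2$. The linear surface flux is allowed together with the logarithmic entropy, and solutions satisfy the energy balance as an identity.

The constant $2$ is optimal. For every $\epsilon>0$ we construct a homogeneous isotropic body in Signorini contact, and a friction bound with constant at most $2+\epsilon$, for which there is no solution on any time interval.
\end{abstract}
\maketitle

\section{\bf Introduction}

We study the model of frictional adhesive contact analyzed by Bonetti, Bonfanti and Rossi in \cite{BBR}. Our main question is how much the Coulomb law has to be regularized for solutions to exist.

\paragraph{\bf The PDE system.}
A Kelvin--Voigt body $\Omega\subset\R^3$ is glued to a rigid support along a flat part $\GC$ of its boundary. The unknowns are the displacement $\uu$, the bulk and surface temperatures $\te$ and $\ts$, and the fraction $\chi$ of active bonds. With a dot denoting the time derivative, they solve
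\begin{subequations}\label{sys}
\begin{align}
&\partial_tL(\te)-\dive\dot\uu-\Delta g(\te)=h &&\text{in }\Omega,\\
&-\dive\sg=\mathbf f,\qquad \sg=K_e\varepsilon(\uu)+K_v\varepsilon(\dot\uu)+\te\mathbf 1&&\text{in }\Omega,\\
&\partial_t\ell(\ts)-\partial_t\lambda(\chi)-\Delta f(\ts)=S=-\partial_\nn g(\te)&&\text{on }\GC,\\
&\sg\nn+\chi\uu+\et+\fc(d)|\Reg\et|\zz=\mathbf 0,\quad \et\in\partial\Phi(\uu),\quad\zz\in\partial\Psi(\dot\uu)&&\text{on }\GC,\\
&\dot\chi+\rho(\dot\chi)-\Delta\chi+\beta(\chi)+\gamma'(\chi)\ni-\lambda'(\chi)\ts-\tfrac12|\uu|^2&&\text{on }\GC,
\end{align}
\end{subequations}
where
\begin{equation}\label{S}
d=\te-\ts,\qquad S=k(\chi)d+\fc'(d)|\Reg\et|\Psi(\dot\uu).
\end{equation}
The body is clamped on $\GD$ and loaded on $\GN$. The remaining boundary conditions are homogeneous Neumann conditions. In the motivating example
\begin{equation}\label{concrete}
\Phi(\uu)=I_{(-\infty,0]}(u_\rN),\quad \Psi(\vv)=|\vv_\rT|,\quad \rho=\partial I_{(-\infty,0]},\quad\beta=\partial I_{[0,1]},
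\end{equation}
and $L=\ell=\ln$. These choices describe Signorini contact, Coulomb friction with coefficient $\fc$, and irreversible debonding. The operator $\Reg$ smooths the contact reaction $\et$.

\paragraph{\bf Earlier work.}
The smoothing goes back to Duvaut \cite{Duv}, who averaged the pressure in space. For evolution problems this gives an \emph{instantaneous} operator, $(\Reg\et)(t)=R(\et(t))$. Existence with such operators and small friction is classical for elastic bodies \cite{CPR} and for viscoelastic bodies in bilateral contact \cite{SST}. For the local law in plane elasticity, Ballard and Iurlano \cite{BI} relate the friction condition in their existence theorem to the onset of jumps.

The main theorem of \cite{BBR} follows the isothermal and the reversible cases \cite{BBR1,BBR2}. It gives global solutions of \eqref{sys} that satisfy an energy inequality, and it rests on two structural assumptions.
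\begin{enumerate}
\item $\Reg$ turns weak convergence in space and time into strong convergence. This excludes every nonconstant instantaneous operator, as one sees by letting $\et$ oscillate between two values.
\item The surface flux is given by $f'=1/\ell'$. This excludes the pair $\ell=\ln$, $f(\ts)=\ts$ of the original model, which is treated in \cite{BBR2} only for reversible damage.
\end{enumerate}
Later papers on this family of models use the internal energy balance \cite{BBR3} or nonlocal adhesion \cite{BCR}.

\paragraph{\bf Analytical difficulties.}
The reaction $\et$ has the time regularity of $\dot\uu$, which is only $L^2$. The Signorini condition is monotone in $\uu$, while friction is monotone in $\dot\uu$, so the usual contraction argument does not apply. We compare approximate solutions with their weak limit instead. Two parts of the velocity defect then control, respectively, the defect of the reaction and the work of friction. These parts are orthogonal, which produces the constant $2$.

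A second difficulty is that the flow rule for $\chi$ requires time regularity of $\ts$. For general $f$ the estimates for $\ts$ and $\chi$ depend on each other superlinearly. We close them with an interpolation exponent that can be taken arbitrarily small.

\paragraph{\bf Results.}
Theorem \ref{thm:main} replaces compactness of $\Reg$ by the condition $\Lambda\sup\fc<2$. Here $\Lambda$ measures the lack of compactness, and the setting of \cite{BBR} corresponds to $\Lambda=0$. The theorem also allows general fluxes $f$ and yields the energy identity. Corollary \ref{cor} covers Duvaut's linear operator. Remark \ref{rem:comp} compares our hypotheses with those of \cite{BBR} in detail.

One would like to have existence with no restriction on the friction coefficient, since the energy estimate needs none. Theorem \ref{thm:non} shows that this is false, and that $2$ cannot be replaced by any larger number. The proof embeds in \eqref{sys} a planar differential inclusion without solutions. It uses a function that agrees only on null sets with Lipschitz functions, a device that we borrow from a counterexample of Levy and McLennan in game theory \cite{LM}.

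The operator in Theorem \ref{thm:non} is a nonlinear Lipschitz function of three weighted averages of the pressure. We do not know whether a linear operator can have the same effect, nor what happens exactly at the threshold. The unregularized Coulomb law is not treated here.

\section{\bf Main results}

\subsection{Setup}
Let $\Omega$ be a bounded Lipschitz domain. Up to a null set, its boundary is the union of disjoint relatively open sets $\GD,\GN,\GC$. The sets $\GD$ and $\GC$ are nonempty, and $\GC$ is flat with $C^2$ boundary. We put
\begin{gather*}
H=L^2(\Omega),\quad V=H^1(\Omega),\quad \HC=L^2(\GC),\quad\VC=H^1(\GC),\\
\WW=\{\vv\in H^1(\Omega;\R^3):\vv=\mathbf 0\text{ on }\GD\}.
\end{gather*}
We write $L^p(B)$ for $L^p(0,T;B)$, and $A:\VC\to\VC'$ for $-\Delta$ with Neumann conditions. The tensors $K_e,K_v$ are bounded, symmetric and uniformly positive definite, and $a,b$ are the associated bilinear forms. We equip $\WW$ with the norm $\|\vv\|=b(\vv,\vv)^{1/2}$. The letters $c,C$ denote positive constants.

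\subsection{Assumptions}
\begin{hypothesis}[Entropies]\label{h1}
$I$ is an open interval with $0\in\overline I$. The functions $L,\ell:I\to\R$ are increasing $C^1$ bijections. The functions $1/L'$ and $1/\ell'$ are Lipschitz, and $c\ell'\le L'\le C\ell'$. The energies $E(s)=\int_0^s\sigma L'(\sigma)\,{\rm d}\sigma$ and $e(s)=\int_0^s\sigma\ell'(\sigma)\,{\rm d}\sigma$ are finite on $I$.
\end{hypothesis}
In the notation of \cite{BBR}, $E=J^*\circ L$ and $e=j^*\circ\ell$.

\begin{hypothesis}[Fluxes]\label{h2}
We have $g\in C^1(\R)$ with $c\le g'\le C$, and $f\in C^1(\overline I)$ with $f(0)=0$ and
\begin{equation}\label{f}
c\min\{1,1/\ell'\}\le f'\le C\ell'\,(1+|f|).
\end{equation}
Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] $f'\ell'\ge c$ on $I$;
\item[(b)] $\ell'$ is bounded on $\{s\in I:|s|\ge s_*\}$ for some $s_*$.
\end{enumerate}
\end{hypothesis}

\begin{example}
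The choice $f'=1/\ell'$ is admissible: (a) holds, and integrating $|((f')^2)'|\le Cf'$ gives \eqref{f}. For $\ell=\ln$ one may also take $f(s)=s^p$ with $1\le p\le2$, or $f(s)=s+s^p$ with $p\ge1$.
\end{example}

\begin{hypothesis}[Contact and friction]\label{h3}
$\Phi:\R^3\to[0,\infty]$ is convex and lower semicontinuous with $\Phi(\mathbf 0)=0$. The function $\Psi:\R^3\to[0,\infty)$ is convex, positively $1$-homogeneous and not identically zero. The ranges of $\partial\Phi$ and $\partial\Psi$ are orthogonal.
\end{hypothesis}

Let $\Pi$ be the orthogonal projection of $\R^3$ onto the span of the range of $\partial\Phi$. Then $\Phi=\Phi\circ\Pi$ and $\Psi=\Psi\circ({\rm Id}-\Pi)$. Set $\varphi(\vv)=\int_\GC\Phi(\vv)$ for $\vv\in\WW$, and
\begin{gather*}
\WW_\rN=\{\vv\in\WW:\Pi\vv=\vv\text{ on }\GC\},\\
\XX=\{\et\in\WW':\langle\et,\vv\rangle=0\text{ whenever }\Pi\vv=\mathbf 0\text{ on }\GC\}.
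\end{gather*}
The space $\XX$ contains the range of $\partial\varphi$. We measure reactions and friction bounds by
\begin{equation}\label{norms}
\|\et\|_\XX=\sup_{\vv\in\WW_\rN,\ \|\vv\|\le1}\langle\et,\vv\rangle,\qquad
\|p\|_\Psi=\sup_{\vv\in\WW,\ \|\vv\|\le1}\int_\GC|p|\,\Psi^s(\vv),
\end{equation}
where $\Psi^s(\vv)=\max\{\Psi(\vv),\Psi(-\vv)\}$. The first norm is Hilbertian. It is equivalent to the norm of $\WW'$ because $\langle\et,\vv\rangle=\langle\et,\Pi\vv\rangle$. The second satisfies $\|p\|_\Psi\le C\|p\|_{L^{4/3}(\GC)}$. Convergence in it implies convergence in measure, since some $\vv\in\WW$ has $\Psi^s(\vv)>0$ on all of $\GC$.

\begin{hypothesis}[The regularizing operator]\label{h4}
For some $r\in(4,\infty)$, the operator $\Reg$ maps bounded subsets of $L^2(\XX)$ into bounded subsets of $L^\infty(L^r(\GC;\R^3))$. There is $\Lambda\ge0$ such that, whenever $\et_n\rightharpoonup\et$ in $L^2(\XX)$,
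\begin{equation}\label{R}
\limsup_n\int_0^T\big\|\,|\Reg\et_n|-|\Reg\et|\,\big\|_\Psi^2\le\Lambda^2\limsup_n\int_0^T\|\et_n-\et\|_\XX^2 .
\end{equation}
\end{hypothesis}

Weakly-strongly continuous operators have $\Lambda=0$. An instantaneous operator satisfies \eqref{R} if
\begin{equation}\label{Lip}
\big\|\,|R\et_1|-|R\et_2|\,\big\|_\Psi\le\Lambda\|\et_1-\et_2\|_\XX\qquad\text{for all }\et_1,\et_2\in\XX .
\end{equation}

\begin{hypothesis}[The other nonlinearities]\label{h5}
We have $\beta=\partial\widehat\beta$ and $\rho=\partial\widehat\rho$, where $\widehat\beta,\widehat\rho$ are proper, convex and lower semicontinuous, $\operatorname{dom}\widehat\beta\subset[0,\infty)$, and $\widehat\rho\ge0=\widehat\rho(0)$. The function $k\ge0$ is Lipschitz. The function $\fc\ge0$ is $C^1$, with $\fc'$ bounded and $s\fc'(s)\ge0$. Finally, $\lambda,\gamma\in C^2(\R)$ with $\lambda',\lambda'',\gamma''$ bounded.
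\end{hypothesis}

\paragraph{\bf Assumptions on the data.}
Let $\FF$ collect the volume and surface loads, and let $\beta^0$ be the minimal section of $\beta$. We require
\begin{equation}\label{data}
\begin{gathered}
h\in L^2(V')\cap L^1(H),\qquad\FF\in L^2(\WW'),\qquad \uu_0\in\WW,\quad\varphi(\uu_0)<\infty,\\
L(\te_0)\in H,\quad E(\te_0)\in L^1(\Omega),\qquad \ts^0,\ \ell(\ts^0)\in\HC,\quad f(\ts^0)\in\VC,\\
\chi_0\in H^2(\GC),\quad\partial_{\nn_s}\chi_0=0\text{ on }\partial\GC,\quad\beta^0(\chi_0)\in\HC .
\end{gathered}
\end{equation}
Then $e(\ts^0)\in L^1(\GC)$, because $e(s)\le|s\ell(s)|+C(1+|s|)$.

\subsection{Variational formulation and main results}
The notion of solution is that of \cite{BBR}.

\begin{problem}\label{P}
Find
\begin{gather*}
\te\in L^2(V)\cap L^\infty(L^1(\Omega))\quad\text{with}\quad L(\te)\in L^\infty(H)\cap H^1(V'),\\
\ts\in L^2(\VC)\quad\text{with}\quad f(\ts)\in L^2(\VC),\quad\ell(\ts)\in L^\infty(\HC)\cap H^1(\VC'),\\
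\uu\in H^1(\WW),\qquad\chi\in L^2(H^2(\GC))\cap H^1(\HC),\\
\et\in L^2(\XX),\qquad\zz\in L^\infty(\GC\times(0,T);\R^3),\qquad \xi,\zeta\in L^2(\HC),
\end{gather*}
such that $(L(\te),\ell(\ts),\uu,\chi)(0)=(L(\te_0),\ell(\ts^0),\uu_0,\chi_0)$ and, a.e.\ in $(0,T)$, for all $v\in V$ and $\vv\in\WW$,
\begin{subequations}\label{weak}
\begin{align}
&\langle\partial_tL(\te),v\rangle+\int_\Omega\nabla g(\te)\cdot\nabla v+\int_\GC Sv=\int_\Omega v\dive\dot\uu+\langle h,v\rangle,\label{w1}\\
&\partial_t\ell(\ts)+Af(\ts)=S+\lambda'(\chi)\dot\chi,\label{w2}\\
&b(\dot\uu,\vv)+a(\uu,\vv)+\int_\Omega\te\dive\vv+\langle\et,\vv\rangle\notag\\
&\hspace{3cm}+\int_\GC\big(\chi\uu+\fc(d)|\Reg\et|\zz\big)\cdot\vv=\langle\FF,\vv\rangle,\label{w3}\\
&\dot\chi+\zeta+A\chi+\xi+\gamma'(\chi)=-\lambda'(\chi)\ts-\tfrac12|\uu|^2,\label{w4}\\
&\et\in\partial\varphi(\uu),\quad\zz\in\partial\Psi(\dot\uu),\quad\xi\in\beta(\chi),\quad\zeta\in\rho(\dot\chi).
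\end{align}
\end{subequations}
Here $d$ and $S$ are given by \eqref{S}.
\end{problem}

The energy and the dissipation rate are
\begin{align*}
\mathcal E&=\int_\Omega E(\te)+\tfrac12a(\uu,\uu)+\varphi(\uu)+\int_\GC\Big(e(\ts)+\tfrac12\chi|\uu|^2+\tfrac12|\nabla\chi|^2+\widehat\beta(\chi)+\gamma(\chi)\Big),\\
\mathcal D&=\|\dot\uu\|^2+\int_\Omega g'(\te)|\nabla\te|^2+\int_\GC\Big(\nabla f(\ts)\cdot\nabla\ts+Sd+\fc(d)|\Reg\et|\Psi(\dot\uu)+\dot\chi^2+\zeta\dot\chi\Big).
\end{align*}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{h1}--\ref{h5} and \eqref{data}. Suppose that $\Lambda=0$ or that
\begin{equation}\label{small}
\Lambda\,\sup\fc<2 .
\end{equation}
Then Problem \ref{P} has a solution on $(0,T)$. It satisfies
\begin{equation}\label{enid}
\mathcal E(t)+\int_0^t\mathcal D=\mathcal E(0)+\int_0^t\big(\langle h,\te\rangle+\langle\FF,\dot\uu\rangle\big)\quad\text{for a.a. }t,
\end{equation}
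and
\begin{gather*}
\te\in{\rm BV}(0,T;W^{1,q}(\Omega)')\ \text{ for all }q>3,\qquad \ts\in W^{1,4/3}(\HC),\qquad f(\ts)\in L^\infty(\VC),\\
\chi\in L^\infty(H^2(\GC))\cap H^1(\VC)\cap W^{1,\infty}(\HC),\qquad\xi,\zeta\in L^\infty(\HC).
\end{gather*}
In case {\rm(a)} of Hypothesis \ref{h2} we also have $\ts\in H^1(\HC)$.
\end{theorem}

A linear instantaneous operator does not take values in $L^\infty(L^r)$. The next result covers such operators.

\begin{corollary}\label{cor}
Assume Hypotheses \ref{h1}--\ref{h3} and \ref{h5}, and \eqref{data}. Suppose that $\Phi$ is an indicator function, $\FF\in L^\infty(\WW')$, $h\in L^2(H)$, and $\te_0,\ts^0$ are bounded. Let $(\Reg\et)(t)=R(\et(t))$, where $R:\XX\to L^r(\GC;\R^3)$, $r>4$, is continuous, bounded on bounded sets, and satisfies \eqref{Lip} and \eqref{small}. Then the conclusions of Theorem \ref{thm:main} hold, and $\dot\uu\in L^\infty(\WW)$.
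\end{corollary}

\begin{theorem}\label{thm:non}
Let $\Phi,\Psi,\rho,\beta$ be as in \eqref{concrete}. Let $L=\ell=g=f={\rm Id}$, $\fc=1$ and $k=\lambda=\gamma=0$. For every $\epsilon>0$ there are
\begin{itemize}
\item a half-ball $\Omega$ with flat face $\GC$, and constant isotropic tensors $K_e=K_v$,
\item a bounded Lipschitz map $R:\XX\to C^\infty_c(\GC;\R^3)$ with range in a two-dimensional space, satisfying \eqref{Lip} with $\Lambda\le2+\epsilon$,
\item a load $\FF\in L^\infty_{\rm loc}([0,\infty);\WW')$ and a smooth time-independent source $h$,
\end{itemize}
such that Problem \ref{P} with $(\Reg\et)(t)=R(\et(t))$ and zero initial data has no solution on $(0,T)$, for any $T>0$.
\end{theorem}

This example satisfies all assumptions of Theorem \ref{thm:main} and Corollary \ref{cor} except \eqref{small}. It has a global solution as soon as $\fc=1$ is replaced by a constant below $2/(2+\epsilon)$.

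\begin{remark}\label{rem:comp}
For $\Lambda=0$ and $f'=1/\ell'$, Theorem \ref{thm:main} gives all conclusions of the main theorem of \cite{BBR}, with equality in the energy balance. We do not need $\Psi(\vv)>0$ for $\vv\ne\mathbf 0$, which fails in \eqref{concrete}.

Three of our conditions are absent from the statement in \cite{BBR}. Each is needed at a step of the computations there.
\begin{enumerate}
\item We take $L$ and $\ell$ comparable. In the Second a priori estimate of \cite{BBR} the exchange terms have a sign when $L=\ell$. We do not see how to bound them for unrelated entropies.
\item We take $r>4$ rather than $r>2$. The H\"older inequality for the term $I_6$ in their Seventh estimate requires this.
\item We assume $\beta^0(\chi_0)\in\HC$. This is necessary for $\xi\in L^\infty(\HC)$.
\end{enumerate}
All three hold for \eqref{concrete} with logarithmic entropies and a smooth averaging kernel.
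\end{remark}

\paragraph{\bf Outline of the proof.}
In Section \ref{s3} we solve a truncated problem on the whole of $(0,T)$, so no prolongation argument is needed. Section \ref{s4} contains the uniform estimates. Section \ref{s5} proves Theorem \ref{thm:main} and Corollary \ref{cor}. Theorem \ref{thm:non} is proved in Section \ref{s6}, with two auxiliary results postponed to the Appendix.

\section{\bf Approximation}\label{s3}

\subsection{The approximate problem}
Choose compact intervals $I_n\uparrow I$, and let $\pi_n$ be the projection onto $I_n$. If $0\in I$, we take $0\in I_1$. If $0\in\partial I$, we choose the endpoints $a_n\to0$ of $I_n$ so that $a_n^2L'(a_n)\le1$. This is possible because $\sigma L'(\sigma)$ is integrable near $0$.

Let $L_n,\ell_n,f_n$ be the $C^1$ functions that equal $L,\ell,f$ on $I_n$ and are affine on either side of $I_n$. They are bi-Lipschitz. The following properties hold uniformly in $n$.
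\begin{itemize}
\item $1/L_n'$ and $1/\ell_n'$ are Lipschitz and at most $C(1+|\pi_ns|)$, and $c\ell_n'\le L_n'\le C\ell_n'$.
\item The inequalities \eqref{f} hold for $f_n,\ell_n$, and $f_n$ is bounded on bounded sets.
\item $E_n(s):=\int_0^s\sigma L_n'(\sigma)\,{\rm d}\sigma$ satisfies $E_n(s)\ge c|s|-C$ and $E_n(\pi_ns)\le E(s)+C$. The same holds for the function $e_n$ built from $\ell_n$.
\end{itemize}

Let $\Phi_n,\widehat\beta_n,\widehat\rho_n$ be the Moreau--Yosida approximations with parameter $1/n$, with derivatives ${\rm D}\Phi_n,\beta_n,\rho_n$. Let $\varphi_n(\vv)=\int_\GC\Phi_n(\vv)$. Let $T_n$ be the truncation at $\pm n$, and put $\tau_n(s)=T_n(s)/s\in(0,1]$. Problem $(P_n)$ reads
\begin{subequations}
\begin{align}
&\langle\partial_tL_n(\te),v\rangle+\int_\Omega\nabla g(\te)\cdot\nabla v+\int_\GC Sv=\int_\Omega\tau_n(\te)v\dive\dot\uu+\langle h,v\rangle,\label{a1}\\
&\partial_t\ell_n(\ts)+Af_n(\ts)=G:=S+\tau_n(\ts)\lambda'(\chi)\dot\chi,\label{a2}\\
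&b(\dot\uu,\vv)+a(\uu,\vv)+\int_\Omega T_n(\te)\dive\vv\notag\\
&\hspace{3cm}+\int_\GC\big(T_n(\chi^+)\uu+\et+\fc(d)p\zz\big)\cdot\vv=\langle\FF,\vv\rangle,\label{a3}\\
&\dot\chi+\rho_n(\dot\chi)+A\chi+\beta_n(\chi)=\mathcal F:=-\gamma'(\chi)-\lambda'(\chi)T_n(\ts)-\tfrac12|\uu|^2,\label{a4}
\end{align}
\end{subequations}
where
\[
\et={\rm D}\Phi_n(\uu),\quad p=T_n|\Reg\et|,\quad\zz\in\partial\Psi(\dot\uu),\quad S=k(\chi)T_n(d)+\fc'(d)p\Psi(\dot\uu).
\]
The initial data are $(\pi_n\te_0,\pi_n\ts^0,\uu_0,\chi_0)$. The values of ${\rm D}\Phi_n$ lie in the range of $\partial\Phi$, so $\et\in\XX$. Also, $S$ has the sign of $d$.

\subsection{Existence of approximate solutions}
\begin{lemma}
Problem $(P_n)$ has a solution with
\begin{gather*}
L_n(\te)\in L^2(V)\cap H^1(V'),\qquad\ts\in H^1(\HC)\cap L^\infty(\VC),\qquad\uu\in H^1(\WW),\\
\chi\in W^{1,\infty}(\HC)\cap H^1(\VC)\cap L^\infty(H^2(\GC)).
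\end{gather*}
\end{lemma}

\begin{proof}
Fix $(\bar\te,\bar\ts,\bar\chi,\bar\uu)$ in
\[
\mathcal Y=L^2(H^{3/4}(\Omega))\times L^2(\HC)\times L^2(\HC)\times L^2(L^2(\GC;\R^3)),
\]
and put $\bar p=T_n|\Reg\,{\rm D}\Phi_n(\bar\uu)|$. By \eqref{R}, $\bar p$ depends continuously on $\bar\uu$ in measure. Since $\bar p\le n$, the dependence is continuous in every $L^q$ with $q<\infty$.

\emph{Step 1.} Solve \eqref{a3} with $\bar\te,\bar\chi,\bar d,\bar p$ in place of $\te,\chi,d,p$. For given $\uu$, the velocity minimizes a strongly convex functional and depends on $\uu$ in a Lipschitz way. So we obtain an ordinary differential equation in $\WW$, with a unique solution. The friction term has a sign when tested with $\dot\uu$. Hence $\uu$ is bounded in $H^1(\WW)$ independently of the barred functions. Testing the difference of two equations with the difference of the velocities shows that $\uu$ depends continuously on them in $H^1(\WW)$.

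\emph{Step 2.} Solve \eqref{a4} with this $\uu$ and with $\bar\ts$. This is a standard doubly nonlinear equation with Lipschitz nonlinearities, cf.\ \cite{CV}. Testing with $\dot\chi$, and with differences of time derivatives, shows that the solution is unique. It also shows that the solution is bounded in $H^1(\HC)\cap L^\infty(\VC)$ and depends continuously on the data in that space.

\emph{Step 3.} Solve \eqref{a1} and \eqref{a2} with these $\uu,\chi$, using the barred temperatures and $\bar p$ in $S$ and $\tau_n$. Both equations have the form $\partial_tw-\Delta\phi(w)=\text{source}$, with $\phi$ increasing and bi-Lipschitz. The sources are bounded in $L^2(V')$ and $L^2(\HC)$. So there are unique solutions, with $L_n(\te)$ bounded in $L^2(V)\cap H^1(V')$ and $\ts$ bounded in $H^1(\HC)\cap L^\infty(\VC)$. Here we use that $\pi_n\ts^0$ is a Lipschitz function of $f(\ts^0)$ and so belongs to $\VC$.

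By the Aubin--Lions lemma, the resulting map of $\mathcal Y$ into itself has relatively compact range. It is continuous by Steps 1 and 2 and by uniqueness in Step 3. Schauder's theorem gives a fixed point. For this fixed point $\mathcal F\in H^1(\HC)$, and difference quotients in time in \eqref{a4} give the stated regularity of $\chi$.
\end{proof}

\section{\bf Uniform a priori estimates}\label{s4}

We omit the index $n$ on the solutions. Constants are independent of $n$, which is assumed large.

\paragraph{\bf First a priori estimate.}
Test \eqref{a1}--\eqref{a4} with $\te,\ts,\dot\uu,\dot\chi$ and add. The terms with $T_n(\te)\dive\dot\uu$ and with $T_n(\ts)\lambda'(\chi)\dot\chi$ cancel. The terms $Sd$, $\fc(d)p\zz\cdot\dot\uu$ and $\rho_n(\dot\chi)\dot\chi$ are nonnegative. The adhesive terms give
\[
\ddt\int_\GC\tfrac12\chi|\uu|^2+\int_\GC\big(T_n(\chi^+)-\chi\big)\uu\cdot\dot\uu .
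\]
Define the continuous function
\begin{multline*}
M(t)=1+\sup_{[0,t]}\Big(\|\te\|_{L^1}+\|\ts\|_{L^1}+\|\uu\|^2+\|\chi\|_\VC^2+n\|\chi^-\|_\HC^2\Big)\\
+\int_0^t\Big(\|\nabla\te\|_H^2+\|\dot\uu\|^2+\|\dot\chi\|_\HC^2+\int_\GC f_n'(\ts)|\nabla\ts|^2\Big).
\end{multline*}
Since $\operatorname{dom}\widehat\beta\subset[0,\infty)$, we have $\widehat\beta_n(s)\ge\frac n4(s^-)^2-C(1+|s|)$. Moreover $|T_n(\chi^+)-\chi|\le\chi^-+\chi^2/n$. So the last adhesive term, integrated in time, and the negative part of $\int_\GC\chi|\uu|^2$ are both at most $Cn^{-1/2}M^2$. We also use
\begin{gather*}
\gamma(s)\ge-C(1+s^2),\qquad\|\chi(t)\|_\HC^2\le C+2\int_0^t\|\chi\|_\HC\|\dot\chi\|_\HC,\\
|\langle h,\te\rangle|\le C\|h\|_{V'}(\|\nabla\te\|_H+\|\te\|_{L^1}).
\end{gather*}
Young's inequality then gives
\[
M(t)\le C+C\int_0^t(1+\|h\|_{V'})M+Cn^{-1/2}M(t)^2 .
\]
As long as $Cn^{-1/2}M\le\frac12$, Gronwall's lemma bounds $M$ independently of $n$. For large $n$, continuity therefore yields
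\begin{equation}\label{e1}
M(T)\le C .
\end{equation}

\paragraph{\bf Second a priori estimate.}
Fix $s_0\in I_1$ and let $m=\ell_n-\ell(s_0)$. Test \eqref{a1} with $m(\te)$ and \eqref{a2} with $m(\ts)$, and add. The exchange term $S\,(m(\te)-m(\ts))$ is nonnegative. Both $\int_{s_0}^sL_n'm$ and $\int_{s_0}^s\ell_n'm$ are comparable with $m(s)^2$. The right-hand side is at most
\[
C(\|\dot\uu\|+\|h\|_H)\|m(\te)\|_H+C\|\dot\chi\|_\HC\|m(\ts)\|_\HC .
\]
This bounds $m(\te)$ in $L^\infty(H)$, $m(\ts)$ in $L^\infty(\HC)$, and $\iint f_n'\ell_n'|\nabla\ts|^2$. By \eqref{f}, $f_n'(1+\ell_n')\ge c$. Together with \eqref{e1} this gives
\begin{equation}\label{e2}
\|L_n(\te)\|_{L^\infty(H)}+\|\ell_n(\ts)\|_{L^\infty(\HC)}+\|\ts\|_{L^2(\VC)}\le C .
\end{equation}
The constants in \eqref{e1} and \eqref{e2} do not depend on $\Reg$.

\paragraph{\bf Third a priori estimate.}
For $\vv\in\WW_\rN$ the friction term in \eqref{a3} vanishes. Hence $\et$ is bounded in $L^2(\XX)$, and $p$ is bounded in $L^\infty(L^r(\GC))$. Fix $q\in(2,3)$ with $1/q\ge1/4+1/r$. The traces of $\te$ and $\dot\uu$ are bounded in $L^2(L^4(\GC))$, so
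\begin{equation}\label{e3}
\|S\|_{L^2(L^q(\GC))}+\|\fc(d)p\|_{L^2(L^q(\GC))}\le C .
\end{equation}
By \eqref{a1}, $\partial_tL_n(\te)$ is bounded in $L^2(V')$. For $v\in W^{1,q_1}(\Omega)$ with $q_1>3$, the chain rule gives
\[
\Big|\ddt\int_\Omega\te v\Big|=\big|\langle\partial_tL_n(\te),v/L_n'(\te)\rangle\big|\le C\|\partial_tL_n(\te)\|_{V'}(1+\|\te\|_V)\|v\|_{W^{1,q_1}} .
\]
As in \cite{BBR}, it follows that $\dot\te$ is bounded in $L^1(W^{1,q_1}(\Omega)')$.

\paragraph{\bf Fourth a priori estimate.}
Put
\[
U=f_n(\ts),\qquad N=\big\|(\ell_n'f_n')^{1/2}(\ts)\,\dot\ts\big\|_\HC,\qquad\mathcal G=1+\|G\|_{L^2(L^q(\GC))} .
\]
We do not yet have a uniform bound for $\mathcal G$. By \eqref{e1}, $|\ts|\le C$ on at least half of each component of $\GC$. Hence $\|U\|_\VC\le C(1+\|\nabla U\|_\HC)$. Testing \eqref{a2} with $\dot U$ and using \eqref{f}, we find
\[
N^2+\ddt\|\nabla U\|_\HC^2\le\int_\GC G^2\frac{f_n'}{\ell_n'}\le C\int_\GC G^2(1+|U|)\le C\|G\|_{L^q}^2(1+\|\nabla U\|_\HC).
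\]
Therefore
\begin{equation}\label{e4}
\|U\|_{L^\infty(\VC)}+\|N\|_{L^2(0,T)}\le C\mathcal G^2 .
\end{equation}

In case (a) we have $\|\dot\ts\|_\HC\le CN$. In case (b), the lower bound in \eqref{f} gives
\[
\frac1{\ell_n'f_n'}\le C\Big(1+\frac1{\ell_n'}\Big)\le C(1+|\pi_n\ts|),
\]
so we estimate $\pi_n\ts$ in $L^\infty(\GC)$. Only the infinite ends of $I$ matter. Suppose $\sup I=\infty$, and take $s_*\in I$ without loss of generality. On $\{\ts>s_*\}$ we have $f_n'\ge c$ and $\ell_n'\le Cf_n'$. Thus $\partial_t\ell_n(\ts)$ has $L^2$ norm at most $CN$ on this set. By Kato's inequality, $Z=(U-f(s_*))^+$ satisfies
\[
AZ+Z\le Z+\big(|G|+|\partial_t\ell_n(\ts)|\big)1_{\{\ts>s_*\}} .
\]
The comparison principle and the embedding $H^2(\GC)\subset L^\infty(\GC)$ give
\[
\|(\ts-s_*)^+\|_{L^\infty}\le C\|Z\|_{L^\infty}\le C(\mathcal G^2+\|G\|_\HC+N).
\]
The other end is treated in the same way. Hence $\|\dot\ts\|_\HC\le CN(\mathcal G^2+\|G\|_\HC+N)^{1/2}$. In both cases we obtain
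\begin{equation}\label{e5}
\|\dot\ts\|_{L^{4/3}(\HC)}\le C\mathcal G^3 .
\end{equation}

\paragraph{\bf Fifth a priori estimate.}
This is a variant of the estimate of \cite{BFL} used in \cite{BBR}. Let $w=\dot\chi+\rho_n(\dot\chi)$. Then
\[
|\dot\chi|\le|w|,\qquad\dot\chi\,w\ge0,\qquad\nabla\dot\chi\cdot\nabla w\ge|\nabla\dot\chi|^2 .
\]
By \eqref{data}, $w(0)$ is bounded in $\HC$. Differentiate \eqref{a4} in time and test with $w$. We have
\begin{gather*}
|\partial_t\mathcal F|\le C(1+|\ts|)|\dot\chi|+C|\dot\ts|+|\uu||\dot\uu|,\\
\int_\GC|\ts||\dot\chi||w|\le C\|\ts\|_\VC\|\dot\chi\|_\VC\|w\|_\HC .
\end{gather*}
It follows that
\[
\ddt\|w\|_\HC^2+\|\nabla\dot\chi\|_\HC^2\le C(1+\|\ts\|_\VC^2)\|w\|_\HC^2+C(\|\dot\ts\|_\HC+\|\dot\uu\|)\|w\|_\HC .
\]
Gronwall's lemma, \eqref{e2} and \eqref{e5} give
\[
\mathcal W:=\|w\|_{L^\infty(\HC)}+\|\dot\chi\|_{L^2(\VC)}\le C\mathcal G^3 .
\]
On the other hand, \eqref{e1}, \eqref{e3} and the Gagliardo--Nirenberg inequality give
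\[
\mathcal G\le C+C\|\dot\chi\|_{L^2(\HC)}^{2/q}\|\dot\chi\|_{L^2(\VC)}^{1-2/q}\le C+C\mathcal W^{1-2/q}\le C\mathcal G^{3(1-2/q)} .
\]
Since $q<3$, the last exponent is less than $1$. Thus $\mathcal G+\mathcal W\le C$, and \eqref{e4}, \eqref{e5} are uniform bounds.

Consequently $\mathcal F$, and then $A\chi+\beta_n(\chi)$, are bounded in $L^\infty(\HC)$. By monotonicity of $\beta_n$ and elliptic regularity,
\begin{equation}\label{e6}
\|\chi\|_{L^\infty(H^2(\GC))}+\|\beta_n(\chi)\|_{L^\infty(\HC)}+\|\rho_n(\dot\chi)\|_{L^\infty(\HC)}\le C .
\end{equation}
Finally, \eqref{a2} bounds $\partial_t\ell_n(\ts)$ in $L^2(\VC')$.

\section{\bf Passage to the limit and proof of Theorem \ref{thm:main}}\label{s5}

We restore the index $n$ and pass to subsequences without relabeling. The quantities bounded in Section \ref{s4} converge weakly or weakly$^*$. In particular
\[
\uu_n\rightharpoonup\uu\ \text{in }H^1(\WW),\qquad\et_n\rightharpoonup\et\ \text{in }L^2(\XX),\qquad\bt_n:=\fc(d_n)p_n\zz_n\rightharpoonup\bt\ \text{in }L^2(L^q(\GC)),
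\]
and $\Pi\bt=\mathbf 0$. By the compactness results of \cite{Sim},
\begin{gather*}
\te_n\to\te\ \text{in }L^2(H^{3/4}(\Omega)),\qquad\te_{s,n}\to\ts\ \text{in }L^2(\HC),\\
\chi_n\to\chi\ \text{in }C([0,T];\VC\cap C(\overline\GC)),\qquad\uu_n\to\uu\ \text{in }C([0,T];L^2(\GC;\R^3)).
\end{gather*}
We may assume that these convergences also hold a.e.

If $s_n\to s\notin I$, then $|L_n(s_n)|\to\infty$. So \eqref{e2} and Fatou's lemma give $\te\in I$ a.e., and the weak limit of $L_n(\te_n)$ is $L(\te)$. In the same way we identify the limits $\ell(\ts)$ and $f(\ts)$. The limit $\xi$ of $\beta_n(\chi_n)$ lies in $\beta(\chi)$ by maximal monotonicity, and in particular $\chi\ge0$. Hence \eqref{w3} holds with $\bt$ in place of $\fc(d)|\Reg\et|\zz$.

\paragraph{\bf Passage to the limit in the momentum equation.}
\emph{Step 1: displacements.} Test \eqref{a3} with $\uu_n-\uu$. By convexity and Fatou's lemma,
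\[
\liminf_n\int_0^T\langle\et_n,\uu_n-\uu\rangle\ge\liminf_n\int_0^T\big(\varphi_n(\uu_n)-\varphi(\uu)\big)\ge0 .
\]
Here $\varphi(\uu)\in L^1(0,T)$, because the First estimate also bounds $\varphi_n(\uu_n)$. Moreover $\int_0^Tb(\dot\uu_n-\dot\uu,\uu_n-\uu)\ge0$. All other terms except $\int_0^Ta(\uu_n-\uu,\uu_n-\uu)$ tend to zero. Hence $\uu_n\to\uu$ in $L^2(\WW)$.

Passing to the limit in $\langle\et_n,\vv-\uu_n\rangle\le\varphi_n(\vv)-\varphi_n(\uu_n)$ now gives $\et\in\partial\varphi(\uu)$. The chain rule \cite[Lemme 3.3]{Bre} yields
\begin{equation}\label{chain}
\liminf_n\int_0^T\langle\et_n,\dot\uu_n\rangle=\liminf_n\big(\varphi_n(\uu_n(T))-\varphi_n(\uu_0)\big)\ge\int_0^T\langle\et,\dot\uu\rangle .
\end{equation}

\emph{Step 2: the defect of the reaction.} Let $\vv_n=\dot\uu_n-\dot\uu$. By Step 1, the elastic, thermal and adhesive terms converge strongly in $L^2(\WW')$. Thus
\begin{equation}\label{diff}
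b(\vv_n,\cdot)+(\et_n-\et)+(\bt_n-\bt)\to0\quad\text{in }L^2(\WW').
\end{equation}
Write $\vv_n=\vv_n^1+\vv_n^2$, where $\vv_n^1$ is the $b$-orthogonal projection of $\vv_n$ onto $\WW_\rN$. We may assume that $\delta_i=\lim_n\|\vv_n^i\|_{L^2(\WW)}$ exists for $i=1,2$. Restricting \eqref{diff} to $\WW_\rN$, where the friction terms vanish, gives
\begin{equation}\label{d1}
\lim_n\|\et_n-\et\|_{L^2(\XX)}=\delta_1 .
\end{equation}
Since $\Psi=\Psi\circ({\rm Id}-\Pi)$, we also have
\begin{equation}\label{d2}
|\Psi(\dot\uu)-\Psi(\dot\uu_n)|\le\Psi^s(\vv_n^2)\quad\text{on }\GC .
\end{equation}

\emph{Step 3: velocities.} Test \eqref{diff} with $\vv_n$, which tends weakly to zero. By \eqref{chain} and $\zz_n\in\partial\Psi(\dot\uu_n)$,
\[
\delta_1^2+\delta_2^2\le\limsup_n\int_0^T\!\!\int_\GC\fc(d_n)p_n\big(\Psi(\dot\uu)-\Psi(\dot\uu_n)\big).
\]
Put $p=|\Reg\et|$ and split
\[
\fc(d_n)p_n=\fc(d)p+\big(\fc(d_n)-\fc(d)\big)p_n+\fc(d)(p_n-p).
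\]
The contribution of the first term has nonpositive upper limit, by weak lower semicontinuity. The second term tends to zero in $L^2(L^{4/3}(\GC))$.

For the third term, note that $p_n-|\Reg\et_n|\to0$ in $L^\infty(\HC)$, so \eqref{R} applies to $p_n-p$. If $\Lambda=0$, then $p_n\to p$ in measure. Then $\fc(d)(p_n-p)\to0$ in $L^2(L^{4/3}(\GC))$ by dominated convergence in time, and $\delta_1=\delta_2=0$. Otherwise \eqref{norms}, \eqref{R}, \eqref{d1} and \eqref{d2} give
\[
\delta_1^2+\delta_2^2\le\Lambda\,(\sup\fc)\,\delta_1\delta_2\le\tfrac12\Lambda\,(\sup\fc)\,(\delta_1^2+\delta_2^2).
\]
By \eqref{small}, again $\delta_1=\delta_2=0$.

Hence $\dot\uu_n\to\dot\uu$ in $L^2(\WW)$, $\et_n\to\et$ in $L^2(\XX)$, and $p_n\to p$ in measure. The weak$^*$ limit $\zz$ of $\zz_n$ belongs to $\partial\Psi(\dot\uu)$, and $\bt=\fc(d)p\zz$. This proves \eqref{w3}.

\paragraph{\bf Passage to the limit in the temperature equations.}
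The sources $S_n$ converge in measure to the function $S$ in \eqref{S}. By \eqref{e3} they also converge weakly. The factors $\tau_n(\te_n)$ and $\tau_n(\te_{s,n})$ tend to $1$ boundedly and a.e. This gives \eqref{w1}, \eqref{w2} and the initial conditions.

\paragraph{\bf Passage to the limit in the equation for $\chi$.}
The right-hand sides $\mathcal F_n$ converge strongly in $L^2(\HC)$. So \eqref{w4} holds, with $\zeta$ the weak limit of $\rho_n(\dot\chi_n)$. Testing \eqref{a4} with $\dot\chi_n$ gives
\[
\iint\rho_n(\dot\chi_n)\dot\chi_n=\iint\big(\mathcal F_n\dot\chi_n-\dot\chi_n^2\big)-\Big[\int_\GC\tfrac12|\nabla\chi_n|^2+\widehat\beta_n(\chi_n)\Big]_0^T .
\]
By lower semicontinuity and the chain rule in \eqref{w4}, the upper limit is at most $\iint\zeta\dot\chi$. Hence $\zeta\in\rho(\dot\chi)$. The additional regularity is inherited from Section \ref{s4}.

\paragraph{\bf Proof of the energy identity.}
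Test \eqref{w1}--\eqref{w4} with $\te,\ts,\dot\uu,\dot\chi$. Only the entropy terms need a comment. The function $E\circ L^{-1}$ is convex with derivative $L^{-1}$. So $\mathcal J(t)=\int_\Omega E(\te(t))$ satisfies
\[
\langle L(\te(t))-L(\te(s)),\te(s)\rangle\le\mathcal J(t)-\mathcal J(s)\le\langle L(\te(t))-L(\te(s)),\te(t)\rangle
\]
for a.a.\ $s,t$. Difference quotients give $\mathcal J'=\langle\partial_tL(\te),\te\rangle$ in the sense of distributions. The second inequality also holds for $s=0$, and the mean of its right-hand side over $t\in(0,\delta)$ tends to zero with $\delta$. Together with lower semicontinuity, this shows that $\mathcal J(0^+)=\int_\Omega E(\te_0)$. The same argument applies to $\ts$. This proves \eqref{enid} and Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $P_M$ be the projection onto the ball of radius $M$ in $\XX$. It is nonexpansive, so Theorem \ref{thm:main} applies to $R\circ P_M$. We show that $\|\et\|_{L^\infty(\XX)}$ is bounded independently of $M$. For large $M$ the projection is then inactive.

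In $(P_n)$, test the temperature equations with $m_K(\te)$ and $m_K(\ts)$, where $m_K(s)=s\min\{|s|,K\}$. The exchange term is nonnegative. The bulk diffusion controls $\|\nabla Z_K\|_H^2$, where $Z_K=|\te|\min\{|\te|,K\}^{1/2}$. By \eqref{e1} and the Poincar\'e, Sobolev and Ladyzhenskaya inequalities,
\[
\|m_K(\te)\|_H\le C(1+\|\nabla Z_K\|_H)\|\te\|_H^{1/2},\qquad\|m_K(\ts)\|_\HC\le C\|\ts\|_\HC\|\ts\|_\VC .
\]
Absorb $\nabla Z_K$ and let $K\to\infty$. We have $\int_0^s\sigma|\sigma|L_n'\ge cs^2-C$, and likewise for $\ell_n$. So $y=1+\|\te\|_H^2+\|\ts\|_\HC^2$ satisfies
\[
y(t)\le C+C\int_0^t\big(1+\|\dot\uu\|^2+\|h\|_H^2+\|\dot\chi\|_\HC\|\ts\|_\VC\big)\,y .
\]
By \eqref{e1} and \eqref{e2}, $y$ is bounded independently of $n$ and $M$.

For the limit solution $\varphi(\uu)\equiv0$, so $\langle\et,\dot\uu\rangle=0$ a.e. Testing \eqref{w3} with $\dot\uu(t)$ bounds $\dot\uu$ in $L^\infty(\WW)$. Testing with $\vv\in\WW_\rN$ then bounds $\et$ in $L^\infty(\XX)$. Neither bound depends on $M$.
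\end{proof}

\section{\bf Optimality of the threshold and proof of Theorem \ref{thm:non}}\label{s6}

We keep the body in full contact and in radial sliding. The equations then reduce to an inclusion for two scalar functions $\omega_1,\omega_2$, which has no solution.

\subsection{The body}
Let $\Omega=\{|x|<R_0,\ x_3>0\}$. Let $\GC$ be its flat face and $\GD$ the hemisphere, so that $\nn=-\ee_3$ on $\GC$. Put $\kappa=1/\sqrt2$ and
\begin{equation}\label{lame}
K_e\varepsilon=K_v\varepsilon=2\varepsilon+(\kappa^{-1}-2)(\operatorname{tr}\varepsilon)\mathbf 1 .
\end{equation}
This tensor is positive definite, since $2+3(\sqrt2-2)>0$. Let $\ee_r$ be the horizontal radial unit vector, and let $\WW_0=\{\vv\in\WW:v_\rN=0\text{ on }\GC\}$.

Given $q_j,\phi_i\in C_c^\infty(\GC)$, with $q_j$ vanishing near the origin, define $\ww_j\in\WW_0$ and $\ps_i\in\WW$ by
\[
b(\ww_j,\vv)=-\int_\GC q_j\ee_r\cdot\vv,\qquad b(\ps_i,\vv)=0\qquad(\vv\in\WW_0),
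\]
and $(\ps_i)_\rN=\phi_i$ on $\GC$. These fields are smooth on $\overline\Omega$. Indeed, near the rim of $\GC$ we reflect the horizontal components evenly and the vertical one oddly, and obtain a Dirichlet problem in a ball. Put
\[
m(\phi)=\min\{\|\vv\|:\vv\in\WW,\ \vv=\phi\nn\text{ on }\GC\},
\]
so that $|\langle\et,\phi\nn\rangle|\le m(\phi)\|\et\|_\XX$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:design}
For every $\epsilon>0$ there are $R_0$, radial functions $q_1,q_2\ge0$ in $C_c^\infty(\GC\setminus\{0\})$, and radial functions $\phi_1,\phi_2\in C_c^\infty(\GC)$ such that
\begin{gather}
-\int_\GC q_j\ee_r\cdot\ps_i=\delta_{ij},\qquad\Big|\int_\Omega\dive\ww_j\dive\ps_i-\kappa\delta_{ij}\Big|\le\frac\kappa{20},\label{dual}\\
m(\phi_1)\big(\|q_1\|_\Psi+\|q_2\|_\Psi\big)<2+\epsilon .\label{sharp}
\end{gather}
\end{lemma}

We fix these objects from now on.

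\subsection{A linear problem}
For measurable $s_1,s_2:(0,1)\to[-1,1]$, consider the problem of finding $\ww(t)\in\WW_0$, $\theta$ and a pressure $\widetilde\pi$ such that, for all $\vv\in\WW$,
\begin{equation}\label{lin}
\begin{gathered}
b(\dot\ww+\ww,\vv)+\int_\Omega\theta\dive\vv+\int_\GC\Big(\widetilde\pi v_\rN+\sum_js_jq_j\ee_r\cdot\vv\Big)=0,\\
\dot\theta-\Delta\theta=\dive\dot\ww,\qquad\partial_\nn\theta=0,\qquad\ww(0)=\mathbf 0,\quad\theta(0)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lin}
There are $C_0$ and $T_0\in(0,\frac12]$, independent of $s_1,s_2$, such that \eqref{lin} has a solution with the following properties. The pressure $\widetilde\pi$ is radial, $\dot\ww$ is parallel to $\ee_r$ on $\GC$, and $|\dot\ww|+|\widetilde\pi|\le C_0$ there. Moreover,
\begin{equation}\label{read}
\int_\GC\widetilde\pi\phi_i=s_i+\omega_i,\qquad\omega_i(0)=0,\qquad|\dot\omega_i+\kappa s_i|\le\frac\kappa5\quad\text{a.e.\ in }(0,T_0),
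\end{equation}
with Lipschitz functions $\omega_1,\omega_2$.
\end{lemma}

\begin{proof}
Define $\mathsf S\theta\in\WW_0$ by $b(\mathsf S\theta,\vv)=-\int_\Omega\theta\dive\vv$ for $\vv\in\WW_0$. By reflection and the Schauder estimates in a ball, $\mathsf S$ is bounded from $C^1(\overline\Omega)$ to $C^1(\overline\Omega;\R^3)$. By reflection again, the Neumann heat semigroup satisfies $\|{\rm e}^{t\Delta}\phi\|_{C^1}\le Ct^{-1/2}\|\phi\|_{C^0}$ for $t\le1$. The system
\[
\dot\ww+\ww=\sum_js_j\ww_j+\mathsf S\theta,\qquad\theta(t)=\int_0^t{\rm e}^{(t-\tau)\Delta}\dive\dot\ww(\tau)\,{\rm d}\tau
\]
is therefore a weakly singular linear Volterra equation for $\dot\ww\in L^\infty(0,1;C^1)$. It has a unique solution, and
\begin{equation}\label{sqrt}
\|\theta(t)\|_{C^1}+\Big\|\dot\ww(t)-\sum_js_j(t)\ww_j\Big\|_{C^1}\le C\sqrt t .
\end{equation}
The stress $K_v\varepsilon(\dot\ww+\ww)+\theta\mathbf 1$ is continuous, bounded and divergence free. Thus \eqref{lin} holds with $\widetilde\pi=-\sigma_{33}$. By uniqueness, the solution is invariant under the rotations and reflections that fix the $x_3$-axis. This gives the symmetry statements.

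Now take $\vv=\ps_i$ in \eqref{lin}. By \eqref{dual} we obtain the first identity in \eqref{read}, with $\omega_i=-\int_\Omega\theta\dive\ps_i$. The heat equation gives
\[
\dot\omega_i=-\int_\Omega\dive\dot\ww\dive\ps_i+\int_\Omega\nabla\theta\cdot\nabla\dive\ps_i .
\]
By \eqref{dual} and \eqref{sqrt}, $|\dot\omega_i+\kappa s_i|\le\kappa/10+C\sqrt t$.
\end{proof}

\subsection{The data and the operator}
Let $\varrho:[0,\infty)\to[0,1]$ be the $1$-periodic extension of the function in Lemma \ref{l:err}. Choose $\phi_0\in C_c^\infty(\GC)$, odd in $x_1$, with $\int_\GC\phi_0^2=1$. Choose a smooth horizontal field $\mathbf V\in\WW_0$ that equals $(C_0+1)\ee_r$ on the supports of $q_1$ and $q_2$. With a large constant $P$, fixed below, set $h=-\dive\mathbf V$ and
\[
\langle\FF(t),\vv\rangle=(1+t)\,b(\mathbf V,\vv)+\int_\GC\Big(\big(P+\varrho(t)\phi_0\big)v_\rN+(q_1+q_2)\ee_r\cdot\vv\Big).
\]

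For $\et\in\XX$ define the three averages
\[
r_i=\langle\et,\phi_i\nn\rangle-P\int_\GC\phi_i,\qquad i=0,1,2 .
\]
Let $\sat$ be the truncation at $\pm1$, and let $\delta\in(0,1)$. Define $s_1,s_2\in[-1,1]$ by
\begin{equation}\label{N}
s_1=\sat\Big(r_1+\delta\sat(r_0)\sat\big((r_2-|s_1|+\tfrac12)^+\big)\Big),\qquad s_2=|s_1|-\tfrac12 .
\end{equation}
The first equation is a contraction in $s_1$, so it has a unique solution. For the increments between two values of $\et$ it gives
\[
|\triangle s_2|\le|\triangle s_1|\le\frac{|\triangle r_1|+\delta|\triangle r_0|+\delta|\triangle r_2|}{1-\delta}.
\]
Finally, put
\[
R\et=\big((1+s_1)q_1+(1+s_2)q_2\big)\nn .
\]
This map is bounded and Lipschitz. It satisfies \eqref{Lip} with
\[
\Lambda=\frac{m(\phi_1)+\delta m(\phi_0)+\delta m(\phi_2)}{1-\delta}\big(\|q_1\|_\Psi+\|q_2\|_\Psi\big).
\]
By \eqref{sharp} we can fix $\delta$ so that $\Lambda\le2+\epsilon$. This bound does not depend on $P$.

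\subsection{Every solution stays in contact and slides radially}
Suppose that Problem \ref{P} has a solution on $(0,T)$. We may assume $T\le T_0$. Since $\chi_0=0$, $\chi\ge0$ and $\dot\chi\le0$, we have $\chi=0$. Also $S=0$.

Let $s_j(t)$ be given by \eqref{N} for $\et(t)$, and let $(\ww,\theta,\widetilde\pi)$ be the corresponding solution of \eqref{lin}. Put
\[
\uu^*=t\mathbf V+\ww,\qquad\pi^*=P+\varrho\phi_0+\widetilde\pi .
\]
Then $(\uu^*,\theta)$ solves \eqref{w1} and \eqref{w3} with reaction $\pi^*\nn$ and friction force $|R\et|\ee_r$. On the supports of the $q_j$, the velocity $\dot\uu^*$ is a positive multiple of $\ee_r$, so $\ee_r\in\partial\Psi(\dot\uu^*)$ there. Moreover $|\pi^*-P|\le C_1:=C_0+\|\phi_0\|_{L^\infty}$.

We claim that, for a suitable $P$,
\begin{equation}\label{claim}
\et=\pi^*\nn\quad\text{a.e.\ in }(0,T).
\end{equation}

The inclusion $\et\in\partial\varphi(\uu)$ means that $u_\rN\le0$, that $\langle\et,\uu\rangle=0$, and that $\langle\et,\vv\rangle\le0$ whenever $v_\rN\le0$. Let $t$ be a time at which this inclusion holds and $\uu$ is differentiable. The function $s\mapsto\langle\et(t),\uu(s)\rangle$ is maximal at $s=t$, so its derivative vanishes there. Since $|u_\rN(s)-u_\rN(t)|\le-u_\rN(s)-u_\rN(t)$, we get
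\[
0\le\big\langle\et(t),|u_3(s)-u_3(t)|\nn\big\rangle\le-\langle\et(t),\uu(s)\rangle=o(|s-t|).
\]
The absolute value is continuous on $H^1(\Omega)$. Hence
\begin{equation}\label{compl}
\langle\et,\dot\uu\rangle=\langle\et,|\dot u_3|\nn\rangle=0\quad\text{a.e.\ in }(0,T).
\end{equation}

Let $\yy=\uu-\uu^*$ and $\Theta=\te-\theta$, and note that $y_\rN=u_\rN$ on $\GC$. Test the difference of the momentum equations with $\dot\yy$, and the difference of the heat equations with $\Theta$. The coupling terms cancel. The friction term $\int_\GC|R\et|(\zz-\ee_r)\cdot\dot\yy$ is nonnegative by monotonicity. By \eqref{compl},
\begin{equation}\label{u1}
\|\dot\yy\|^2+\frac12\ddt\big(\|\yy\|^2+\|\Theta\|_H^2\big)\le\int_\GC\pi^*\dot u_\rN\le P\int_\GC\dot u_\rN+C_1\int_\GC|\dot u_\rN| .
\end{equation}
Next test the difference of the momentum equations with $|\dot y_3|\nn$, whose norm is at most $C\|\dot\yy\|$. The friction terms vanish, and \eqref{compl} gives
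\begin{equation}\label{u2}
(P-C_1)\int_\GC|\dot u_\rN|\le\int_\GC\pi^*|\dot u_\rN|\le C_2\big(\|\dot\yy\|^2+\|\yy\|^2+\|\Theta\|_H^2\big),
\end{equation}
where $C_2$ depends only on $\Omega$.

We now fix $P=C_1(1+2C_2)$. Combining \eqref{u1} and \eqref{u2}, we find
\[
\ddt\Big(\|\yy\|^2+\|\Theta\|_H^2-2P\int_\GC u_\rN\Big)\le\|\yy\|^2+\|\Theta\|_H^2 .
\]
Since $u_\rN\le0$, Gronwall's lemma gives $\yy=\mathbf 0$ and $\Theta=0$. Testing with $\vv\in\WW_\rN$ then proves \eqref{claim}.

\subsection{The contradiction}
The function $\phi_0$ is odd, while $\widetilde\pi,\phi_1,\phi_2$ are radial. So \eqref{claim} and \eqref{read} give
\[
r_0=\varrho,\qquad r_1=s_1+\omega_1,\qquad r_2=s_2+\omega_2 .
\]
Also $|\omega_2|\le1$, because $T\le\frac12$. Thus \eqref{N} becomes
\[
s_1=\sat(s_1+Y),\qquad Y:=\omega_1+\delta\varrho\,\omega_2^+ .
\]
In particular, $s_1=\operatorname{sign}Y$ wherever $Y\ne0$. By \eqref{read},
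\begin{equation}\label{ode}
|\dot\omega_1+\kappa s_1|\le\frac\kappa5,\qquad\Big|\dot\omega_2-\kappa\big(\tfrac12-|s_1|\big)\Big|\le\frac\kappa5,\qquad\omega_1(0)=\omega_2(0)=0 .
\end{equation}

On the open set $\{\omega_2>0\}$, the equality $Y=0$ says that $\varrho$ equals the locally Lipschitz function $-\omega_1/(\delta\omega_2)$. By Lemma \ref{l:err} this happens only on a null set. Hence $|s_1|=1$ and $\dot\omega_2<0$ a.e.\ on $\{\omega_2>0\}$. Since $\omega_2(0)=0$, it follows that $\omega_2\le0$ on $[0,T]$.

Consequently $Y=\omega_1$. By \eqref{ode}, $|\omega_1|$ decreases wherever $\omega_1\ne0$, so $\omega_1\equiv0$. The first inequality in \eqref{ode} now gives $|s_1|\le\frac15$ a.e. The second then gives $\dot\omega_2\ge\kappa/10$ a.e., which contradicts $\omega_2\le0$. Theorem \ref{thm:non} is proved.\qed

\appendix
\section{}

\begin{lemma}\label{l:err}
Let $d_j(t)$ be the $j$-th binary digit of $t\in[0,1)$, and let $\varrho(t)=\sum_{j\ge1}2^{-j}d_{2j}(t)$. If $\psi$ is locally Lipschitz on an open subset of $(0,1)$, then $\{\varrho=\psi\}$ is a null set.
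\end{lemma}

\begin{proof}
Otherwise $\varrho$ is Lipschitz, say with constant $K$, on a set $Z$ of positive measure. Let $\sigma_j$ be the map that flips the digit $d_{2j}$. It preserves Lebesgue measure, moves $t$ by $4^{-j}$, and changes $\varrho$ by $2^{-j}$. Approximation by continuous functions shows that $1_Z\circ\sigma_j\to1_Z$ in $L^1(0,1)$. So for every large $j$ there is a nondyadic $t\in Z$ with $\sigma_jt\in Z$. This gives $2^{-j}\le K4^{-j}$ for all large $j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:design}]
We first work in the half-space $\{x_3>0\}$, with the completion of $C_c^\infty(\overline{\R^3_+};\R^3)$ in the norm $\|\cdot\|$. Let $\DD=(-\Delta')^{1/2}$ on $\R^2$. Write $(\phi,\phi')_*=\int\phi\,\DD\phi'$ and $|\phi|_*^2=(\phi,\phi)_*$. Put $d_0=2/(1+\kappa)$.

\emph{Step 1: explicit solutions.} We identify functions $\alpha,\phi$ on $\R^2$ with their harmonic extensions and set
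\[
\mathbf U[\alpha,\phi]=\nabla\big(\DD^{-1}\alpha+x_3\varsigma\big)-\frac2{1-\kappa}\,\varsigma\,\ee_3,\qquad\varsigma=\frac{1-\kappa}{1+\kappa}(\phi-\alpha).
\]
This is the classical Papkovich--Neuber representation. A direct computation shows that $\mathbf U$ solves the Lam\'e system for \eqref{lame}, that $\dive\mathbf U=d_0\kappa\DD(\phi-\alpha)$, and that on $\{x_3=0\}$
\begin{gather*}
\mathbf U_\rT=\nabla'\DD^{-1}\alpha,\qquad U_\rN=\phi,\\
\sg\nn=d_0\nabla'(\alpha+\kappa\phi)+d_0\DD(\phi+\kappa\alpha)\,\nn .
\end{gather*}
Its energy is $d_0\big(|\alpha|_*^2+|\phi|_*^2+2\kappa(\alpha,\phi)_*\big)$. A divergence-free tangential trace $\vv_\rT$ has a harmonic horizontal extension with energy $|\vv_\rT|_*^2$, and this extension is $b$-orthogonal to all the fields $\mathbf U$. Since $d_0(1-\kappa^2)<1$, we conclude that
\[
m(\phi)^2=d_0|\phi|_*^2,\qquad\|\vv\|^2\ge d_0(1-\kappa^2)\,|\vv_\rT|_*^2 .
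\]
Taking the modulus does not increase the Gagliardo seminorm $|\cdot|_*$. Therefore
\begin{equation}\label{qnorm}
\|q\|_\Psi\le\big(d_0(1-\kappa^2)\big)^{-1/2}\big\|\DD^{-1/2}q\big\|_{L^2}\qquad\text{for }q\ge0 .
\end{equation}

For radial $q_j$, write $q_j\ee_r=\nabla'Q_j$ with $Q_j\in C_c^\infty(\R^2)$ radial. Then
\[
\ww_j=\mathbf U[-Q_j/d_0,0],\qquad\ps_i=\mathbf U[-\kappa\phi_i,\phi_i].
\]
Their divergences are $\kappa\DD Q_j$ and $2\kappa\DD\phi_i$. By Plancherel's theorem,
\begin{equation}\label{AB}
-\int_{\R^2}q_j\ee_r\cdot\ps_i=\kappa(Q_j,\phi_i)_*,\qquad\int_{\R^3_+}\dive\ww_j\dive\ps_i=\kappa^2(Q_j,\phi_i)_* .
\end{equation}

\emph{Step 2: choice of the functions.} Fix a smooth radial $q_2\ge0$, not identically zero, supported in $\{2<|x|<3\}$. Let $q_1\ge0$ be smooth and radial with unit mass, and let its support shrink to the unit circle. We have
\begin{align*}
\big\|\DD^{-1/2}q_1\big\|_{L^2}^2&=\frac1{2\pi}\iint\frac{q_1(x)q_1(y)}{|x-y|},\\
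|Q_1|_*^2&=\frac1{2\pi}\iint\frac{q_1(x)q_1(y)\,\ee_r(x)\cdot\ee_r(y)}{|x-y|}.
\end{align*}
The first integral tends to infinity, because a circle has infinite Newtonian self-energy. The difference of the two integrals stays bounded, because $1-\ee_r(x)\cdot\ee_r(y)\le C|x-y|^2$ on the support. The product $(Q_1,Q_2)_*=\int Q_1\DD Q_2$ also stays bounded, since $Q_1$ is uniformly bounded and supported in a fixed disc.

Choose $\phi_1,\phi_2\in\operatorname{span}\{Q_1,Q_2\}$ with $\kappa(Q_j,\phi_i)_*=\delta_{ij}$. Then
\[
|\phi_1|_*=\frac1{\kappa\operatorname{dist}_*(Q_1,\R Q_2)}=\frac{1+o(1)}{\kappa|Q_1|_*} .
\]
Together with \eqref{qnorm} this gives
\[
m(\phi_1)\big(\|q_1\|_\Psi+\|q_2\|_\Psi\big)\le\frac{1+o(1)}{\kappa\sqrt{1-\kappa^2}}=2+o(1).
\]
Fix $q_1$ so that the left-hand side is less than $2+\epsilon$. By \eqref{AB}, the two matrices in \eqref{dual} are then exactly $(\delta_{ij})$ and $(\kappa\delta_{ij})$.

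\emph{Step 3: from the half-space to a half-ball.} Extend the fields in $\WW$ by zero. As $R_0\to\infty$, the spaces $\WW$, $\WW_0$ and $\{\vv\in\WW:\vv=\mathbf 0\text{ on }\GC\}$ increase to dense subspaces of their half-space analogues. So the orthogonal projections onto them converge strongly. Hence $\ww_j$, $\ps_i$ and the minimizers defining $m(\phi_i)$ converge in energy to the half-space ones. The norms $\|q_j\|_\Psi$ do not exceed their half-space values.

For large $R_0$, the first matrix in \eqref{dual} is close to the identity. We make it equal to the identity by a linear change of $(\phi_1,\phi_2)$ that tends to the identity as $R_0\to\infty$. The inequalities in \eqref{dual} and \eqref{sharp} then hold for $R_0$ large.
\end{proof}

\end{document}
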